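\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\fob}{\mathfrak{b}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trop}{\mathrm{trop}}
\renewcommand{\P}{\mathscr{P}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

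\begin{document}

\title[The period formula for toric degenerations]
{A short proof of the period formula for toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%===========================================================
\section*{Introduction}

Near a maximal degeneration of Calabi--Yau varieties, the periods of
the holomorphic volume form single out certain functions on the base,
the canonical coordinates \cite{Mo93}. For a family given by
equations these are usually transcendental in the coefficients. The
degenerations that Gross and Siebert build from wall structures
\cite{GS11} behave differently. Ruddat and Siebert showed that their
exponentiated periods over lifts of tropical $1$-cycles are monomials
in the smoothing parameter \cite{RS14}, \cite{RS20}. This paper gives
a short proof of that formula.

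Let $(B,\P,\varphi)$ be a polarized tropical manifold of dimension
$n$ with singular locus $\Delta$, and let $\Lambda$ be the local
system of integral tangent vectors on $B\setminus\Delta$. Let $X_k$
be the canonical smoothing over $A_k=\CC[t]/t^{k+1}$ of a central
fibre $X_0$ with this intersection complex. Periods are taken in an
\emph{analytic extension} of $X_k$. This is a flat family
$\shX\to\DD$ over a disc that restricts to $X_k$, with a relative
volume form $\Omega$ extending the canonical one, see
\S\ref{subsec-ext}.

\begin{definition}
A compact \emph{tropical $1$-cycle} disjoint from $\partial B$ is a
finite oriented graph
$\beta_\trop\subset B\setminus(\Delta\cup\partial B)$ with a non-zero
section $\xi_e$ of $\Lambda$ along each edge $e$. The edges cross the
codimension one cells of $\P$ in finitely many points. The vertices
are interior to maximal cells and are \emph{balanced}: the incoming
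and the outgoing labels have the same sum.
\end{definition}

Such a graph lifts to an $n$-cycle $\beta$ in the fibre $X_t$, for
small $t\neq0$, see \S\ref{sec-cycles}. The class of $\beta$ is
defined modulo the vanishing cycle $\alpha\simeq(S^1)^n$, and this
ambiguity drops out of
\[
h_\beta(t)=\exp\left(-2\pi i\,
\frac{\int_\beta\Omega}{\int_\alpha\Omega}\right).
\]

Let $p$ be a point where $\beta_\trop$ crosses a codimension one
cell. We write $\xi_p$ for the label at $p$, $d_p$ for the primitive
normal to the cell that is positive in the direction of travel, and
$\kappa_p$ for the kink of $\varphi$. Let $a_p\in\CC^\times$ be the
constant term of the slab function at $p$, and let
$s,s'\in\Hom(\Lambda_p,\CC^\times)$ be the gluing data for the
maximal cells before and after $p$, see \S\ref{subsec-walls}. Put
\begin{equation}\label{eq-sp}
s_p=a_p^{\langle d_p,\xi_p\rangle}\,\frac{s(\xi_p)}{s'(\xi_p)}.
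\end{equation}
Finally, let $\nu$ be the total valency of the vertices of
$\beta_\trop$. The following is the main theorem of \cite{RS14}, with
the order of approximation made explicit.

\begin{theorem}\label{thm-main}
Suppose that $B$ is oriented, and let $\beta_\trop$ be a compact
tropical $1$-cycle disjoint from $\partial B$. Let
$k\ge\max_p\kappa_p$ and $l=k+1-\max_p\kappa_p$. In every analytic
extension of $X_k$, the function $h_\beta$ is meromorphic at $t=0$
and
\[
h_\beta(t)=\big(1+O(t^l)\big)\cdot(-1)^\nu\prod_p
s_p\,t^{\kappa_p\langle d_p,\xi_p\rangle}.
\]
If the slab equations lift to the extension, one may take $l=k+1$.
Letting $k\to\infty$, the Laurent series of $h_\beta$ for the
canonical formal family is exactly
$(-1)^\nu\prod_p s_p\,t^{\kappa_p\langle d_p,\xi_p\rangle}$.
\end{theorem}

The proof is completed in \S\ref{subsec-proof}. Both earlier proofs
assemble $\beta$ from explicit chains over the edges, the vertices
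and the wall and slab crossings, positioned by moment maps, and
integrate over each kind of chain. In \cite{RS14} the vertex
integrals are found by reducing to trivalent vertices and
distinguishing cases. The published version \cite{RS20} also allows
parameters and unnormalized slab functions. It treats the finite
order of the gluing by developing a theory of periods with
logarithmic poles on finite order deformations.

We do not evaluate the integral over any edge or vertex. Instead we
observe that $\dlog z_1\wedge\ldots\wedge\dlog z_n$ has a
multiplicative primitive: a function $r$ on $(n-1)$-cycles in
$(\CC^\times)^n$ that computes the exponentiated integral over a
chain from its boundary. The squaring map of the torus produces $r$
in a few lines and without a choice of basis (Lemma~\ref{lem-r}).
Then $h_\beta$ is the product of the jumps of $r$ under the changes
of chart, and one formula gives all jumps (Lemma~\ref{lem-jump}).
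Moment maps are not needed. The finite order theory is replaced by a
volume bound and Riemann's removable singularity theorem.

Several ideas come from earlier work. The cycles are due to Ruddat
and Siebert. So is the insight that a wall contributes the mean of
the logarithm of its function, which the normalization condition
makes constant. In non-archimedean geometry such means define the
$K$-affine structure of Kontsevich and Soibelman, who conjectured
that it computes periods \cite[\S7]{KS06}; see \cite{KL25} for log
Calabi--Yau surfaces. The function $r$ is a differential character in
the sense of \cite{CS85}. It is an analytic counterpart of the symbol
$\{-z_1,\ldots,-z_n\}$, which is singled out in motivic cohomology by
its invariance under trace maps \cite{SV20}, \cite{Xu24}.
Multiplication maps of tori were used in a similar spirit by Sullivan
\cite{Su75}, and regulators of toric symbols were related to mirror
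maps in \cite{DK08}. We use no result from the papers cited in this
paragraph.

\begin{remark}[The constant]
Since every edge has two ends, $\nu$ is even and the sign in the
theorem is $+1$. The constant \eqref{eq-sp} is the one obtained by
exponentiating the slab integral in \cite[\S4.3]{RS14}. The
abbreviation printed after that integral omits the exponent of $a_p$
and has the reciprocal quotient of gluing data.
\end{remark}

\begin{convention}
Schemes are regarded as complex analytic spaces. Chains are smooth
singular chains with integer coefficients. The disc $\DD$ is shrunk
whenever necessary.
\end{convention}

%===========================================================
\section{Key example: the Tate curve}

For a $0$-cycle on $\CC^\times$ put
$r(\sum n_j[z_j])=\prod(-z_j)^{n_j}$. Then
$\exp\int_C\dlog z=r(\partial C)$ for every $1$-chain $C$. On
$\CC^\times/q^\ZZ$ let $\alpha$ be the unit circle and $\beta$ the
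image of a path from $qb$ to $b$. The loop $\beta$ has been cut at
one point, whose coordinate is $b$ before the cut and $qb$ after it.
Thus $h_\beta$ is the jump of $r$ at the cut:
\[
h_\beta=r([qb])/r([b])=q.
\]
The canonical family has $q=t^\kappa$. The family with
$q=t^\kappa+t^{k+1}$ agrees with it to order $k$, which explains the
exponent $l$ in Theorem~\ref{thm-main}.

In higher dimensions the cuts are $(n-1)$-cycles. Because $\Lambda$
has monodromy, we need a version of $r$ that does not refer to
coordinates. It is suggested by the identity
\[
-z=\frac{z^2}{\sqrt z\cdot(-\sqrt z)},
\]
which says that $r([z])=\exp\int_C\dlog z$ for any chain $C$ running
from the two square roots of $z$ to $2[z]$.

%===========================================================
\section{Wall structures and analytic charts}

\subsection{Tori and tubes}
For an oriented lattice $\Lambda$ of rank $n$ put
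$\TT=\Hom(\Lambda,\CC^\times)$ and $K=\Hom(\Lambda,S^1)$. An
\emph{orbit} is an orbit of $K$ in $\TT$. A \emph{tube} is the
preimage of a non-empty convex open set under the map
$\Log:\TT\to\Hom(\Lambda,\RR)$, $z\mapsto\log|z|$. A tube deformation
retracts onto each of its orbits.

An oriented basis of $\Lambda$ gives coordinates $z_j$ on $\TT$, with
$z_j=e^{2\pi i\theta_j}$ on $K$. The form
\[
\omega=(2\pi i)^{1-n}\dlog z_1\wedge\ldots\wedge\dlog z_n
\]
is independent of the basis, and $\int_K\omega=2\pi i$. For
$0\neq\xi\in\Lambda$ let $T_\xi=\{u\in K\mid u(\xi)=1\}$. We
triangulate $T_\xi$ and orient it as the Poincar\'e dual of
$\xi\in\Lambda=H^1(K,\ZZ)$, so that
\begin{equation}\label{eq-PD}
\int_{T_\xi}\eta=\int_K\Big(\sum_j\xi_j\,d\theta_j\Big)\wedge\eta
\quad\text{for closed $(n-1)$-forms $\eta$ on $K$.}
\end{equation}
In particular, the homology class of $T_\xi$ is additive in $\xi$.
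For a smooth map $g:K\to\Hom(\Lambda,\CC)$ we denote by $T_\xi^g$ the
image of the cycle $T_\xi$ under $u\mapsto ue^{g(u)}$.

\subsection{The charts of a wall structure}\label{subsec-walls}
We recall the part of the definition of $X_k$ that we need, with the
conventions of \cite[\S2.5]{RS14}. The wall structure divides the
maximal cells of $\P$ into chambers. Each chamber gives an open chart
$\TT\times\Spec A_k$ of $X_k$. Each wall $\fop$ has a tangent lattice
$\Lambda_\fop$ and a function $f\in A_k[\Lambda_\fop]$. We represent
$f$ by a polynomial in $t$ and view it as a function on
$\TT_\fop\times\DD$, where $\TT_\fop=\Hom(\Lambda_\fop,\CC^\times)$.

Consider a path crossing a wall, and let $\delta$ be the primitive
normal that is positive in the direction of travel. Identify the
lattices on the two sides by parallel transport. Write $z^m$ and
$z'^m$ for the monomials in the chambers before and after the wall.
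For a \emph{proper wall}, one that meets the interior of a maximal
cell, the gluing is
\begin{equation}\label{eq-wall}
z'^m=f^{\langle\delta,m\rangle}z^m.
\end{equation}
A \emph{slab} $\fob$, that is, a wall in a codimension one cell, has
a chart of its own. If $\kappa$ is the kink at $\fob$, this chart is
defined in $\CC^2\times\TT_\fob\times\Spec A_k$ by the \emph{slab
equation}
\[
Z_+Z_-=f\,t^\kappa.
\]
Write $\zeta^m$ for the monomials on $\TT_\fob$. For a vector $w$
with $\langle\delta,w\rangle=-1$, the two chamber charts are
identified with $\{Z_+\neq0\}$ and $\{Z_-\neq0\}$ by
\begin{equation}\label{eq-slab}
\begin{aligned}
Z_+&=s(w)z^w,&\qquad \zeta^m&=s(m)z^m,\\
Z_-&=s'(-w)z'^{-w},&\qquad \zeta^m&=s'(m)z'^m
\qquad(m\in\Lambda_\fob).
\end{aligned}
\end{equation}
Since $B$ is oriented, the forms $\omega$ of the chambers agree under
these identifications. They define the \emph{canonical form}. On a
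slab chart it is the generator of the relative dualizing sheaf given
by $\omega$ in the coordinates $Z_+,\zeta$.

\subsection{The normalization condition}
Let $f$ be the function of a wall $\fop$, and let $a\neq0$ be the
constant term of $f_0=f|_{t=0}$. For a proper wall $f_0=1$. For a
slab, the non-zero exponents of $f_0$ lie in a strictly convex cone,
the tangent cone of the codimension one cell at a vertex. Hence some
linear form $\ell$ is positive on all of them, and each monomial
occurs in only finitely many terms of
\begin{equation}\label{eq-log}
\log(f/a)=\sum_{j\ge1}\frac{(-1)^{j+1}}{j}\,(f/a-1)^j.
\end{equation}
The canonical wall structure is \emph{normalized}: for every wall,
the pure powers $t,\ldots,t^k$ have coefficient zero in
\eqref{eq-log}. This is part of its construction, see
\cite[\S3]{GS11} and \cite[\S2.6]{RS14}.

Let $K_\fop\subset\TT_\fop$ be the orbit over a large negative
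multiple of $\ell$; for a proper wall take the orbit of $1$. Then
$|f_0/a-1|<1$ on $K_\fop$, so \eqref{eq-log} converges uniformly on
$K_\fop\times\DD$. Averaging over $K_\fop$ removes every monomial
that is not a power of $t$, and the series has no constant term.
Therefore
\begin{equation}\label{eq-mean}
M_\fop(t):=\exp\big(\text{mean of $\log f$ over $K_\fop$}\big)
=a\,\big(1+O(t^{k+1})\big).
\end{equation}

\subsection{Charts on an analytic extension}\label{subsec-ext}
Fix a flat holomorphic map $\shX\to\DD$ whose restriction to
$\Spec A_k$ is $X_k$. Let $\Omega$ be a relative logarithmic volume
form restricting to the canonical form on $X_k$.\footnote{Multiplying
$\Omega$ by a unit on $\DD$ does not change $h_\beta$. For compact
$X_0$ the condition on $\Omega$ is automatic up to such a unit.
Indeed, the quotient of the two forms is a function on $X_k$ defined
outside codimension two. Modulo $t$ it is constant, by Hartogs'
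theorem on the toric components. By flatness and induction on $k$ it
lies in $A_k$.} On the open sets that we use, $\Omega$ is a section
of the relative dualizing sheaf. We say that \emph{the slab equations
lift} if $Z_\pm$ and $f$ have lifts to $\shX$, near the locus
$f_0\neq0$ in the central fibre of the slab chart, that still satisfy
the slab equation. In either case of Theorem~\ref{thm-main}, let $l$
be as stated there.

\begin{lemma}\label{lem-charts}
There are open embeddings into $\shX$, over $\DD$, of the following
spaces.
\begin{enumerate}
\item For a chamber, the product $U\times\DD$, where $U\subset\TT$ is
any relatively compact tube. Modulo $t^l$ its coordinates are those
of the chamber chart.
\item For a slab $\fob$ crossed by $\beta_\trop$, the \emph{neck}
\[
\big\{(x,y,\zeta,t)\in\CC^2\times V\times\DD\ \big|\
xy=t^\kappa,\ |x|<R,\ |y|<R\big\},
\]
where $R>1$ is arbitrary and $V\supset K_\fob$ is any relatively
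compact tube in $\TT_\fob$ with $f_0\neq0$ on its closure. Modulo
$t^l$ its coordinates $x,y,\zeta$ are the functions
$Z_+,Z_-/f,\zeta$ of the slab chart.
\end{enumerate}
The fibres of these spaces over $t\neq0$ are tubes in $\TT$, where in
\textup{(2)} we take $x$ as the monomial with exponent $w$. On these
tubes $\Omega=(1+O(t^l))\,\omega$ uniformly.
\end{lemma}

\begin{proof}
Let $W\subset X_0$ be the central fibre of the chart, with the zeros
of $f_0$ removed in case (2). It is affine, hence Stein. A locally
closed Stein subspace of a complex space has a Stein open
neighbourhood in which it is closed \cite{Si76}. So by Cartan's
Theorem~B the coordinates of the chart lift from $X_k$ to a
neighbourhood of $W$ in $\shX$. In case (2) the lifts satisfy
\[
Z_+Z_-=f\,t^\kappa+g\,t^{k+1}=F\,t^\kappa,\qquad
F=f+g\,t^{k+1-\kappa},
\]
for a holomorphic function $g$. Thus $F\equiv f$ modulo $t^l$. If the
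slab equations lift, we have such an $F$ for $l=k+1$ by assumption.
As $F$ is invertible near $W$, we may put $x=Z_+$ and $y=Z_-/F$.

We obtain a map over $\DD$ from a neighbourhood of $W$ to
$\TT\times\DD$ or to $\{xy=t^\kappa\}\times\TT_\fob$ that is an open
embedding on central fibres. It is a local isomorphism along $W$: the
maps of local rings are surjective, and their kernels $I$ satisfy
$I=tI$ by flatness, hence vanish. It is therefore an open embedding
near any compact subset of $W$. Its inverse gives (1) and (2).

The fibre of the neck is the tube
$\{|t|^\kappa/R<|x|<R\}\times V$. In both cases $\omega$ generates
the relative dualizing sheaf and reduces to the canonical form modulo
$t^l$. So $(\Omega/\omega-1)/t^l$ is holomorphic near the compact
closure of the embedded space, and hence bounded on it.
\end{proof}

%===========================================================
\section{From tropical cycles to chains in tubes}\label{sec-cycles}

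\subsection{The cuts}
After a small perturbation, the vertices of $\beta_\trop$ are
interior to chambers and its edges cross the walls transversally at
interior points. Cut $\beta_\trop$ at each proper wall, and at two
points $p^-,p^+$ just before and after each slab point $p$. Every
resulting piece $P$ either lies in a chamber or is a short segment
through a slab. For $t\neq0$, Lemma~\ref{lem-charts} assigns to it a
tube $U_P\subset X_t$.

Let $c$ be a cut point with label $\xi$. Write $U,U'$ for the tubes
before and after $c$, and $z^m,z'^m$ for their monomials. Define
$\tau_c\in\TT$ and a function $f_c$ by the table
\begin{equation}\label{eq-table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
c&\text{on a proper wall}&\quad p^-\quad&p^+\\ \hline
\tau_c(m)&1&s(m)&t^{\kappa_p\langle d_p,m\rangle}/s'(m)\\
f_c&f&1&f
\end{array}
\end{equation}
where $f$ is the function of the wall or slab being crossed. As
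before $\delta$ denotes its normal, so $\delta=d_p$ at a slab.

Choose a base point $b_c\in U$ as follows. On a proper wall take
$b_c=1$. At a slab $\fob$ fix $\zeta_0\in K_\fob$. For $p^-$ take the
point of $\TT$ that \eqref{eq-slab} identifies with $Z_+=1$,
$\zeta=\zeta_0$. For $p^+$ take the point $y=1$, $\zeta=\zeta_0$ of
the neck. As $t\to0$, the orbit $b_cK$ tends to a compact torus in
the smooth locus of $X_0$. We take the chamber tubes so large that
this torus lies in both charts. Near it, \eqref{eq-wall},
\eqref{eq-slab} and Lemma~\ref{lem-charts} give
\begin{equation}\label{eq-transition}
z'^m=\tau_c(m)\,f_c^{\langle\delta,m\rangle}z^m\cdot(1+t^lg_m)
\end{equation}
with $g_m$ holomorphic, also at $t=0$. To see this at $p^+$, note
that $t^{\kappa_p\langle d_p,m\rangle}z^m$ equals $\zeta^m$ for
$m\in\Lambda_\fob$ and equals $y$ for $m=-w$.

Let $\gamma_c$ be the $(n-1)$-cycle $b_cT_\xi\subset U$. For small
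$t$ it lies in $U\cap U'$, and by \eqref{eq-transition},
\begin{equation}\label{eq-gamma}
\gamma_c=b_c\,T_\xi\ \text{ in }U,\qquad
\gamma_c=\tau_cb_c\,T_\xi^{\psi\delta+\eps}\ \text{ in }U'.
\end{equation}
Here $\|\eps\|_{C^1}=O(t^l)$, and $\psi(u)=\log f_c(b_cu)$ is bounded
in the $C^1$-norm. Because the exponents of $f_c$ are tangent to the
wall, $\psi$ is invariant under the circle in $K$ defined by
$\delta$. Equation \eqref{eq-transition} also shows that the orbits
of $U$ and $U'$ are homologous in $X_t$. Their class is the vanishing
cycle $\alpha$.

\subsection{Closing $\beta$ between the cuts}

\begin{lemma}\label{lem-chains}
For every piece $P$ there is an $n$-chain $\beta_P$ in $U_P$ with
\begin{equation}\label{eq-boundary}
\partial\beta_P=\sum_{c\ \mathrm{outgoing}}\gamma_c
-\sum_{c\ \mathrm{incoming}}\gamma_c,
\end{equation}
on which the total mass of $|\omega|$ is $O(\log|t|)$.
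\end{lemma}

\begin{proof}
Choose $\log t$ with bounded imaginary part. By \eqref{eq-gamma},
each $\gamma_c$ has the form $T_\xi^g$ in $U_P$, where
$g=O(\log|t|)$ and $dg=O(1)$. Fix a point $e^b\in U_P$ with $b$
independent of $t$. The homotopy
\[
(\lambda,u)\longmapsto u\exp\big((1-\lambda)b+\lambda g(u)\big),
\qquad\lambda\in[0,1],\ u\in T_\xi,
\]
joins $e^bT_\xi$ to $\gamma_c$ and stays in $U_P$ by convexity. The
pull-back of $\omega$ is $O(\log|t|)$, since $g$ occurs
undifferentiated only in the coefficient of $d\lambda$. It remains to
fill the signed sum of the cycles $e^bT_\xi$. The signed sum of their
labels is zero, by balancing at the vertices of $P$. So this cycle
bounds a chain in $e^bK$, which we choose independently of $t$.
\end{proof}

The \emph{lift} of $\beta_\trop$ is the cycle $\beta=\sum_P\beta_P$.
Since an orbit generates $H_n(U_P,\ZZ)$, any other solution of
\eqref{eq-boundary} gives the same class modulo $\alpha$. The same is
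true if we replace $\gamma_c$ by a cycle homologous to it in
$U\cap U'$: add the homology to the chain on one side and subtract it
on the other.

\subsection{Comparison with the cycle of Ruddat and Siebert}
The construction in \cite[\S3, \S4]{RS14} takes the logarithm of $f$
on the orbit in $\TT_\fob$ where a slab is crossed. It thus
presupposes that $f_0$ has a logarithm there, a point made explicit
in \cite{RS20}. The orbits with this property form a single tube,
because the components of the complement of the amoeba of $f_0$ are
convex and are distinguished by the winding numbers of $f_0$
\cite{FPT00}. So we may choose $V$ to contain the crossing orbit.

Now take $R$ and the chamber tubes large. The cylinders over edges
and the chains inserted at vertices and proper walls in \cite{RS14}
then lie in chamber tubes. The chains inserted at slabs lie in necks.
Adjacent parts meet along a translate of $T_\xi$ in the coordinates
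of one of the two tubes. This translate is homotopic to $\gamma_c$ in
$U\cap U'$, by translation and by scaling $\psi\delta+\eps$ in
\eqref{eq-gamma} to zero. By the uniqueness just noted, their cycle
and ours have the same class modulo $\alpha$.

%===========================================================
\section{Computation of the periods}

\subsection{A multiplicative primitive of $\omega$}

\begin{lemma}\label{lem-r}
There is a homomorphism $r$ from the group of $(n-1)$-cycles in $\TT$
to $\CC^\times$, depending only on the oriented lattice $\Lambda$,
such that
\[
r(\partial C)=\exp\int_C\omega\qquad\text{for every $n$-chain $C$.}
\]
\end{lemma}

\begin{proof}
The squaring map $[2]:\TT\to\TT$ is a covering of degree $2^n$. Let
$\tr$ be the chain map that sends a simplex to the sum of its lifts,
so that $[2]_*\tr=2^n$. Since $[2]^*\omega=2^n\omega$, we have
$\int_{\tr C}\omega=\int_C\omega$. Since $[2]_*$ is multiplication by
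$2^{n-1}$ on the free group $H_{n-1}(\TT,\ZZ)$, the cycle $\tr\gamma$
is homologous to $2\gamma$ for every $(n-1)$-cycle $\gamma$. Define
\[
r(\gamma)=\exp\int_E\omega,\qquad\text{where }\
\partial E=2\gamma-\tr\gamma.
\]
The periods of $\omega$ lie in $2\pi i\ZZ$, so this is independent of
$E$ and is a homomorphism in $\gamma$. For $\gamma=\partial C$ take
$E=2C-\tr C$, which gives $\int_E\omega=\int_C\omega$.
\end{proof}

\subsection{The jump at a cut}

\begin{lemma}\label{lem-jump}
Let $\tau\in\TT$ and let $\delta\in\Hom(\Lambda,\ZZ)$ be primitive.
Let $\psi:K\to\CC$ be smooth and invariant under the circle defined
by $\delta$, with mean $\psi_0$. Let $\eps:K\to\Hom(\Lambda,\CC)$ be
smooth. Then
\[
r\big(\tau\,T_\xi^{\psi\delta+\eps}\big)=r(T_\xi)\,\tau(\xi)\,
\exp\big(\langle\delta,\xi\rangle\,\psi_0+O(\|\eps\|_{C^1})\big),
\]
uniformly in $\tau$ and in $C^1$-bounded $\psi$ and $\eps$.
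\end{lemma}

\begin{proof}
Write $\tau=e^b$ and view $b$ as an invariant vector field. If
$\gamma$ is homologous to $T_\xi$, the translates $e^{\lambda
b}\gamma$, $\lambda\in[0,1]$, sweep out a chain with boundary
$\tau\gamma-\gamma$. The integral of $\omega$ over it is
$\int_\gamma\iota_b\omega=\langle b,\xi\rangle$, by \eqref{eq-PD}.
Thus $r(\tau\gamma)=\tau(\xi)\,r(\gamma)$, and we may assume
$\tau=1$.

Put $g=\psi\delta+\eps$. Lemma~\ref{lem-r}, applied to the homotopy
$ue^{\lambda g(u)}$, shows that $r(T_\xi^g)/r(T_\xi)$ is the
exponential of
\[
(2\pi i)^{1-n}\int_{[0,1]\times T_\xi}\
\bigwedge_{j=1}^n\big(2\pi i\,d\theta_j+d(\lambda g_j)\big).
\]
The integrand is polynomial in $g$ and its first derivatives, so
omitting $\eps$ causes an error $O(\|\eps\|_{C^1})$. Now let
$\eps=0$. After changing the signs of $\delta$ and $\psi$ if
necessary, there is an oriented basis with $\delta=(1,0,\ldots,0)$.
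Then $g=(\psi,0,\ldots,0)$ and $\psi$ is independent of $\theta_1$.
Only terms containing $d\lambda$ contribute, so the expression equals
\[
\int_{T_\xi}\psi\,d\theta_2\wedge\ldots\wedge d\theta_n.
\]
This integrand is closed on $K$, and \eqref{eq-PD} gives the value
$\xi_1\psi_0=\langle\delta,\xi\rangle\psi_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{subsec-proof}
By Lemmas~\ref{lem-charts} and~\ref{lem-chains},
\[
\int_\alpha\Omega=2\pi i+O(t^l),\qquad
\int_\beta\Omega=\sum_P\int_{\beta_P}\omega+O(t^l\log|t|),
\]
and the sum is $O(\log|t|)$. Apply Lemma~\ref{lem-r} in each tube. By
\eqref{eq-boundary}, every $\gamma_c$ occurs once in the tube before
$c$ and once, with the opposite sign, in the tube after $c$. As $B$
is oriented, parallel transport identifies the functions $r$ of these
two tubes. With \eqref{eq-gamma} we get
\[
h_\beta(t)=\big(1+O(t^l\log|t|)\big)\prod_c
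\frac{r\big(\tau_cb_c\,T_\xi^{\psi\delta+\eps}\big)}{r(b_c\,T_\xi)}.
\]
By Lemma~\ref{lem-jump}, the factor at $c$ is
$\tau_c(\xi)\,e^{\langle\delta,\xi\rangle\psi_0}\,(1+O(t^l))$. Here
$e^{\psi_0}$ is $1$ at $p^-$, and at the other cuts it is the mean
\eqref{eq-mean} for the wall being crossed. Up to factors $1+O(t^l)$,
table \eqref{eq-table} now shows that a proper wall contributes $1$
and that the two cuts $p^\pm$ together contribute
\[
s(\xi_p)\cdot
\frac{(a_p\,t^{\kappa_p})^{\langle d_p,\xi_p\rangle}}{s'(\xi_p)}
=s_p\,t^{\kappa_p\langle d_p,\xi_p\rangle}.
\]
Since $\nu$ is even, the quotient $Q$ of $h_\beta$ by the monomial in
the theorem satisfies $Q=1+O(t^l\log|t|)$.

Near any $t\neq0$, the cycles $\alpha$ and $\beta$ can be chosen to
vary smoothly with $t$, in the locus where $\shX\to\DD$ is a
submersion. Their periods are then holomorphic, by Morera's theorem
and Stokes' theorem for the closed form $dt\wedge\Omega$. As $\beta$
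is unique modulo $\alpha$, the function $Q$ is single-valued and
holomorphic on $\DD\setminus\{0\}$. By the estimate it extends
holomorphically over $0$, and $Q-1$ vanishes there to order greater
than $l-1$. Hence $Q=1+O(t^l)$. \qed

\begin{remark}[Without normalization]
The normalization condition entered only through \eqref{eq-mean}. For
an arbitrary slab function, let $K_\fob$ be any orbit on which $f_0$
has a logarithm. The same proof gives the formula with $M_\fob(t)$ in
place of $a_p$. This is the Ronkin function term of \cite{RS20}.
\end{remark}

\begin{remark}[Vertices]
The value $r(T_\xi)$ cancelled in the proof, but it is easy to find.
Up to subdivision, $\tr T_\xi=T_\xi+\tau T_\xi$ for any $\tau\in K$
with $\tau(\xi)=-1$. Hence $r(T_\xi)=r(T_\xi-\tau T_\xi)=-1$. A chain
$\Gamma$ that closes up the tori at a vertex of valency $v$ therefore
has $\exp\int_\Gamma\omega=(-1)^v$. This recovers the vertex
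computation of \cite[\S4.2]{RS14}, which is the origin of the factor
$(-1)^\nu$.
\end{remark}

%===========================================================
\end{document}
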